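\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cL{\EuScript{L}}
\def\cM{\EuScript{M}}

\begin{document}

\title[Lyapunov level sets by coarse gluing]
{Lyapunov level sets of rank 1 surfaces\\ by coarse gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bounds of Burns and Gelfert for the
Hausdorff dimension and the entropy of the Lyapunov level sets of the geodesic
flow on a compact rank 1 surface.
\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

Let $M$ be a closed connected $C^\infty$ Riemannian surface with curvature
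$K\le0$ and negative Euler characteristic, and let $\{g^t\}_{t\in\bR}$ be its
geodesic flow on $T^1M$. The unstable Jacobi fields span a continuous invariant
line bundle $F^u\subset TT^1M$, whose expansion is recorded by the potential
\[
  \varphi^u(v)=-\frac{d}{dt}\Big|_{t=0}\log\,\lVert dg^t|_{F^u_v}\rVert .
\]
The \emph{level set} $\cL(\alpha)$ consists of the vectors at which the forward
and the backward Birkhoff averages of $-\varphi^u$ both converge to $\alpha$.
We write $\underline\chi$ and $\overline\chi$ for the infimum and the supremum
of those $\alpha$ for which $\cL(\alpha)\ne\emptyset$.

Denote by $\cM$ the set of flow invariant Borel probability measures. For
$\mu\in\cM$, let $h(\mu)$ be the entropy of $g^1$ and let
$\chi(\mu)=-\int\varphi^u\,d\mu$. The pressure of $q\varphi^u$ and its
conjugate are
\[
  P(q\varphi^u)=\sup_{\mu\in\cM}\big(h(\mu)-q\,\chi(\mu)\big),
  \qquad
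  \cE(\alpha)=\inf_{q\in\bR}\big(P(q\varphi^u)+q\alpha\big).
\]
For $Z\subset T^1M$, we write $\dim_{\rm H}Z$ for the Hausdorff dimension in
the Sasaki metric and $h(Z)$ for the topological entropy of $g^1$ on $Z$ in the
sense of Bowen~\cite{Bow:73}. The purpose of this paper is to give a simpler
proof of the main theorem of~\cite{BurGel:14}.

\begin{theorem}[Burns and Gelfert]\label{t:main}
If $\underline\chi<\alpha<\overline\chi$, then
\[
  \dim_{\rm H}\cL(\alpha)\ge1+2\,\frac{\cE(\alpha)}{\alpha}
  \qquad\text{and}\qquad
  h(\cL(\alpha))\ge\cE(\alpha).
\]
\end{theorem}

For conformal flows on basic sets the corresponding formulas are due to Pesin
and Sadovskaya~\cite{PesSad:01} and Barreira and Doutor~\cite{BarDou:04}. Burns
and Gelfert reduce Theorem~\ref{t:main} to that case by exhausting the flow
with basic sets. This requires Katok's horseshoe theorem for flows, a shadowing
lemma, and an argument of Anosov that embeds one dimensional hyperbolic sets in
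locally maximal ones. Park and Wang~\cite{ParWan:21} extended the theorem to
surfaces without focal points. For some $\alpha$ they obtain the entropy from
uniqueness of equilibrium states (compare~\cite{BCFT:18}), but their proof also
rests on an exhaustion by basic sets.

We use no hyperbolic sets, Pesin theory, or equilibrium states. We work
directly with a single invariant measure, which need not be ergodic.
Theorem~\ref{t:main} follows by a convexity argument from the next statement.

\begin{theorem}\label{t:measure}
If $\mu\in\cM$ and $\alpha=\chi(\mu)>0$, then
\[
  \dim_{\rm H}\cL(\alpha)\ge1+2\,\frac{h(\mu)}{\alpha}
  \qquad\text{and}\qquad
  h(\cL(\alpha))\ge h(\mu).
\]
\end{theorem}

Our approach is to sample longer and longer orbit segments independently from
$\mu$ and to follow them by one geodesic. Since the universal cover is Gromov
hyperbolic, this can be done for \emph{arbitrary} segments, including those in
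flat regions, provided that we allow an error $R$ which is bounded but large.
Such an error does no harm. By the flat strip theorem it changes the integral
of $\varphi^u$ over a segment of length $T$ by $o(T)$, and by convexity it
costs only a bounded factor for each segment when orbits are counted. The law
of large numbers then gives both the exponent and the entropy.

The ingredients have precedents. Specification at a large scale was derived
from the Morse lemma by Climenhaga, Knieper, and War~\cite{CKW:21} in their
work on the measure of maximal entropy; Proposition~\ref{p:glue} is a variant
with prescribed times. Independent blocks drawn from a nonergodic measure were
used for interval maps by Johansson, Jordan, \"Oberg, and
Pollicott~\cite{JJOP:10}. Blocks of growing length are familiar from Moran
constructions~\cite{TakVer:03,FLP:08}. Gelfert~\cite{Gel:19} used noninvariant
measures and tempered distortion, together with basic sets, to study the
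exponent $0$ when the flow is expansive. The passage from entropy to dimension
follows the pattern of the lower bound in Young's formula~\cite{You:82}.

Section~\ref{s:2} contains the background and the estimates on exponents and
entropy. The gluing of orbit segments is carried out in Section~\ref{s:3}. In
Section~\ref{s:4} we construct a measure on $\cL(\alpha)$ and deduce
Theorems~\ref{t:measure} and~\ref{t:main}.

\section{Preliminaries}\label{s:2}

\subsection{Geometry}

Let $X$ be the universal cover of $M$ and $\Gamma$ the group of deck
transformations. Geodesics have unit speed, and $\gamma_v$ is the geodesic in
$M$ with initial velocity $v$. We use the following standard facts; see
\cite{Bal:95} for the first three and \cite[Chapter III.H]{BriHae:99} for the
last.

\smallskip\noindent\emph{Convexity.}
For geodesics $\gamma,\sigma$ in $X$, the function
$t\mapsto d(\gamma(t),\sigma(t))$ is convex.

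\smallskip\noindent\emph{Flat strips.}
If this function is bounded on $\bR$, then $\gamma$ and $\sigma$ either differ
by a shift of time or are the edges of a flat strip.

\smallskip\noindent\emph{Unstable Jacobi fields.}
The equation $j''+K(\gamma_v(t))\,j=0$ has a unique solution $j_v$ with
$j_v(0)=1$ that is bounded for $t\le0$. It is positive and nondecreasing, and
$u(v)=j_v'(0)\ge0$ depends continuously on $v$. We have
\[
  j_v(t)=e^{S_t(v)},\qquad\text{where}\quad
  S_t(v)=\int_0^tu(g^\tau v)\,d\tau\quad(t\in\bR).
\]
If $K$ vanishes along $\gamma_v$, then so does $u$. We set $\kappa=\max u$.

\smallskip\noindent\emph{Gromov hyperbolicity.}
Since $M$ also carries a metric of curvature $-1$, the space $X$ is
equivariantly quasi-isometric to the hyperbolic plane. Hence there is an
integer $\delta\ge1$ such that the Gromov product
$(x|y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$ satisfies
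\begin{equation}\label{e:hyp}
  (x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta
  \qquad\text{for all }o,x,y,z\in X.
\end{equation}
The space $X$ is compactified by a circle $\partial X$, no point of which is
fixed by all of $\Gamma$. If two sequences converge to points of $\partial X$
and $(x_n|y_n)_o\to\infty$, then their limits agree.

\smallskip
For a nondegenerate compact interval $I$ and $v,w\in T^1M$, define
\[
  d_I(v,w)=\min_{\gamma,\sigma}\ \max_{t\in I}\ d(\gamma(t),\sigma(t)),
\]
where $\gamma$ and $\sigma$ range over the lifts to $X$ of $\gamma_v$ and
$\gamma_w$. We abbreviate $d_{[0,T]}$ to $d_T$. Each $d_I$ is a metric that
induces the usual topology of $T^1M$. It increases with $I$, and
$d_I(g^tv,g^tw)=d_{I+t}(v,w)$. By convexity, the maximum is attained at an
endpoint of $I$. The Sasaki distance on $T^1M$ is denoted by $d$.

\subsection{Lyapunov exponents}

The line $F^u_v$ is spanned by the orthogonal Jacobi field of length $j_v$, so
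\[
  \lVert dg^t|_{F^u_v}\rVert
  =e^{S_t(v)}\Big(\frac{1+u(g^tv)^2}{1+u(v)^2}\Big)^{1/2}.
\]
Thus $-\int_0^t\varphi^u(g^\tau v)\,d\tau-S_t(v)$ is uniformly bounded, and
\[
  \chi(\mu)=\int u\,d\mu,\qquad
  \cL(\alpha)=\big\{v\colon S_t(v)/t\to\alpha\text{ as }t\to\pm\infty\big\}.
\]
In particular $\cL(\alpha)$ is an invariant Borel set and
$\underline\chi\ge0$.

Burns and Gelfert used flat strips to show that the forward exponent is
constant along stable leaves. We need a uniform, finite time form of their
observation.

\begin{lemma}\label{l:dist}
For every $R>0$,
\[
  \sup\big\{|S_T(v)-S_T(w)|\colon d_T(v,w)\le R\big\}=o(T)
  \qquad\text{as }T\to\infty.
\]
\end{lemma}

\begin{proof}
Consider two geodesics in $X$ that are within distance $R$ at all times. Either
they differ by a time shift of at most $R$, or they bound a flat strip and $u$
vanishes along both. In each case the integrals of $u$ along them over any
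bounded time interval differ by at most $\kappa R$.

Fix $L>0$. Since $u$ is continuous and $X/\Gamma$ is compact, there is $L'$
such that, for geodesics within distance $R$ during $[-L',L+L']$, the integrals
over $[0,L]$ differ by at most $\kappa R+1$. Otherwise a limit of
counterexamples would contradict the previous paragraph. Now cut $[L',T-L']$
into intervals of length $L$ and a shorter remainder. If $d_T(v,w)\le R$, we
obtain
\[
  |S_T(v)-S_T(w)|\le(\kappa R+1)\,T/L+\kappa\,(2L'+L).
\]
As $L$ is arbitrary, the lemma follows.
\end{proof}

The next lemma converts times into distances.

\begin{lemma}\label{l:ball}
Let $v\in\cL(\alpha)$ and $\beta>\alpha$. If $t$ is large enough, then
$d(v,w)\le e^{-\beta t}$ implies $d_{[-t,t]}(v,w)\le1$.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobi field along a geodesic $\gamma_w$ that corresponds to a
unit vector in $T_wT^1M$. Its tangential component is constant and of length at
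most $1$. By reduction of order, its normal component is
\[
  j_w(t)\Big(A+B\int_0^tj_w(\tau)^{-2}\,d\tau\Big)
  \qquad\text{with }|A|\le1,\quad|B|\le1+\kappa.
\]
Since $j_w$ is nondecreasing and $j_w(0)=1$, for either sign of $t$ we get
\[
  \lVert J(t)\rVert\le\big(2+(1+\kappa)|t|\big)\,e^{|S_t(w)|}.
\]
By Lemma~\ref{l:dist}, $|S_{\pm t}(w)|=\alpha t+o(t)$ as $t\to\infty$,
uniformly over all $w$ with $d_{[-t,t]}(v,w)\le1$. So for large $t$,
\begin{equation}\label{e:speed}
  \lVert J(\pm t)\rVert\le\tfrac12e^{\beta t}
  \qquad\text{whenever }d_{[-t,t]}(v,w)\le1.
\end{equation}

Now move from $v$ along a unit speed path in $T^1M$ of length at most
$e^{-\beta t}$. Lift the resulting family of geodesics to $X$ and follow their
points at the times $\pm t$. As long as both points are within distance $1$ of
their initial positions, convexity shows that~\eqref{e:speed} applies, so they
have moved by at most $1/2$. Hence neither ever reaches distance $1$, and
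convexity gives the claim.
\end{proof}

\subsection{Entropy and pressure}

The entropy $h(\mu)$ is a bounded affine function of $\mu\in\cM$;
see~\cite{Wal:82}. This is all that we need in order to estimate $\cE$.

\begin{lemma}\label{l:conj}
If $\underline\chi<\alpha<\overline\chi$, then
$\cE(\alpha)\le\sup\{h(\mu)\colon\mu\in\cM,\ \chi(\mu)=\alpha\}$.
\end{lemma}

\begin{proof}
If $v\in\cL(\beta)$, then any weak limit of the averages along the orbit of $v$
is an invariant measure with exponent $\beta$. Hence $\alpha$ is an interior
point of the interval $\chi(\cM)$. On this interval
$f(\beta)=\sup\{h(\mu)\colon\chi(\mu)=\beta\}$ is finite and concave, so there
is $q$ with $f(\beta)-q\beta\le f(\alpha)-q\alpha$ for all $\beta$. For this
$q$ we have $P(q\varphi^u)+q\alpha=f(\alpha)$.
\end{proof}

The entropy of a measure can be read off from the endpoints of lifted orbit
segments. This use of convexity goes back to Manning~\cite{Man:79}. We write
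$H_\mu$ for the entropy of a partition.

\begin{lemma}\label{l:part}
Let $\mu\in\cM$, $s<h(\mu)$, and $r>0$. There are $C>1$ and finite Borel
partitions $\cB_T$ of $T^1M$, $T=1,2,\dots$, such that
\begin{enumerate}
\item $H_\mu(\cB_T)\ge sT$;
\item $\cB_T$ has at most $C^T$ elements;
\item every closed $d_T$-ball of radius $r$ meets at most $C$ elements of
$\cB_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ and a finite Borel partition $\cA$ for which the entropy
of $g^1$ with respect to $\cA$ is at least $s+\varepsilon$. There is $\rho>0$
such that $H_\mu(\cA\,|\,\cB)\le\varepsilon$ for every finite Borel partition
$\cB$ into sets of $d_1$-diameter at most $\rho$ \cite[Lemma 2.3]{Bow:75}.
(Remove a set of small measure so that the elements of $\cA$ become compact. If
$\rho$ is less than the distances between them, then $\cB$ determines $\cA$
outside the removed set.)

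Lift a fine finite Borel partition of $M$ to a $\Gamma$-invariant partition of
$X$ into cells of diameter at most $\rho$. Put $v$ and $w$ in the same element
of $\cB_T$ if $\gamma_v$ and $\gamma_w$ have lifts that lie in a common cell at
time $0$ and in a common cell at time $T$. The elements are thus labelled by
$\Gamma$-orbits of pairs of cells. The number of cells that meet a ball in $X$
grows at most exponentially with the radius, uniformly in the center, because
$M$ is compact. This gives (2) and (3).

By convexity, the elements of $\cB_T$ have $d_T$-diameter at most $\rho$. Hence
those of $g^k\cB_T$ have $d_1$-diameter at most $\rho$ for $0\le k<T$, and
\[
  (s+\varepsilon)T
  \le H_\mu\Big(\bigvee_{k=0}^{T-1}g^{-k}\cA\Big)
  \le H_\mu(\cB_T)+\sum_{k=0}^{T-1}H_\mu(\cA\,|\,g^k\cB_T)
  \le H_\mu(\cB_T)+\varepsilon T.\qedhere
\]
\end{proof}

Finally we recall the two elementary distribution principles. Let $\nu$ be a
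finite Borel measure on $T^1M$ and $Z$ a Borel set with $\nu(Z)>0$.
\begin{itemize}
\item[(E)] Suppose that for some $\rho>0$ and all large $n$, every Bowen ball
\[
  B_n(v,\rho)=\{w\colon d(g^kv,g^kw)<\rho\text{ for }0\le k<n\}
\]
has measure at most $e^{-sn}$. Then $h(Z)\ge s$; see~\cite{TakVer:03}.
\item[(D)] Suppose that for each $v\in Z$ we have $\nu(B(v,r))=O(r^D)$ as
$r\to0$. Then $\dim_{\rm H}Z\ge D$; see \cite[Proposition 4.9]{Fal:90}.
\end{itemize}

\section{Bridging between orbit segments}\label{s:3}

We first show that any segment can be translated so that it starts near a given
point $y$ and leads away from a given point $o$. This is a known property of
hyperbolic groups; compare~\cite{Gou:14}.

\begin{lemma}\label{l:turn}
There is $c>0$ such that for all $o,y,x,z\in X$ some $a\in\Gamma$ satisfies
\[
  d(y,ax)\le c\qquad\text{and}\qquad d(o,az)\ge d(o,y)+d(x,z)-c.
\]
\end{lemma}

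\begin{proof}
Otherwise, for each $n$ there are points $o_n,y_n,x_n,z_n$ for which $c=n$
fails. Translating the pairs $(o_n,y_n)$ and $(x_n,z_n)$ separately by
$\Gamma$, we may assume that $y_n$ and $x_n$ stay within bounded distance of a
point $p$. Fix $a\in\Gamma$. For large $n$ the first inequality holds, so the
second fails, and therefore $(o_n|az_n)_p\to\infty$. In particular $o_n$ and
$z_n$ leave every bounded set. Along a subsequence they converge to points
$\xi,\eta\in\partial X$, and then $a\eta=\xi$ for every $a\in\Gamma$. Thus
$\Gamma$ fixes $\eta$, which is impossible.
\end{proof}

We now iterate this step, using the usual estimate for chains of Gromov
products.

\begin{proposition}[Gluing]\label{p:glue}
There is $R>0$ with the following property. Given vectors $v_k\in T^1M$ and
times $t_k$, $k\in\bZ$, with $T_k=t_{k+1}-t_k\ge\delta$, there is $w\in T^1M$
such that
\begin{equation}\label{e:glue}
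  d_{T_k}(g^{t_k}w,v_k)\le R\qquad\text{for all }k.
\end{equation}
\end{proposition}

\begin{proof}
Each condition defines a closed subset of the compact space $T^1M$, so it
suffices to satisfy finitely many of them. After shifting indices and time,
these are the conditions with $0\le k<n$, and $t_0=0$.

Fix $o=y_0\in X$. Suppose that $y_k$ has been chosen with $d(o,y_k)=t_k$. By
Lemma~\ref{l:turn}, the geodesic $\gamma_{v_k}$ has a lift $\sigma_k$ with
\[
  d(y_k,\sigma_k(0))\le c,\qquad
  t_{k+1}-c\le d(o,\sigma_k(T_k))\le t_{k+1}+c,
\]
where the last bound is the triangle inequality. Let $y_{k+1}$ be the point at
distance $t_{k+1}$ from $o$ on a ray from $o$ through $\sigma_k(T_k)$. Then
$d(y_{k+1},\sigma_k(T_k))\le c$. Hence $d(y_k,y_{k+1})\le T_k+2c$, that is,
$(y_k|y_{k+1})_o\ge t_k-c$.

We claim that $(y_k|y_n)_o\ge t_k-c-\delta$ for $0\le k\le n$. This is clear
for $k=n$. If it holds for $k+1$, then~\eqref{e:hyp} and $T_k\ge\delta$ give
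\[
  (y_k|y_n)_o\ge\min\{t_k-c,\ t_{k+1}-c-\delta\}-\delta=t_k-c-\delta.
\]

Let $\gamma$ be the geodesic with $\gamma(0)=o$ and $\gamma(t_n)=y_n$. Since
$(y_n|\gamma(t_k))_o=t_k$, one more use of~\eqref{e:hyp} gives
$(y_k|\gamma(t_k))_o\ge t_k-c-2\delta$, that is,
$d(y_k,\gamma(t_k))\le2c+4\delta$. Therefore
$d(\gamma(t_k+\tau),\sigma_k(\tau))\le R=3c+4\delta$ for $\tau=0$ and
$\tau=T_k$, and by convexity for all $\tau$ in between. Take $w$ to be the
projection of $\dot\gamma(0)$.
\end{proof}

\section{Measures on the level sets}\label{s:4}

\subsection{Gluing random segments}

The following proposition supplies the measure to which we apply (E) and (D).

\begin{proposition}\label{p:nu}
Let $\mu\in\cM$, $\alpha=\chi(\mu)$, and $s<h(\mu)$. There is a nonzero finite
Borel measure $\nu$, concentrated on $\cL(\alpha)$, such that for all large $t$
and all $v\in T^1M$,
\[
  \nu\{w\colon d_{[0,t]}(v,w)\le2\}\le e^{-st}
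  \qquad\text{and}\qquad
  \nu\{w\colon d_{[-t,t]}(v,w)\le2\}\le e^{-2st}.
\]
\end{proposition}

\begin{proof}
Take $t_k=\delta k|k|$, so that $T_k=\delta\,|2k+1|$ is an integer. Give the
space $\Omega$ of sequences $\omega=(v_k)_{k\in\bZ}$ in $T^1M$ the product
measure $\bP=\mu^{\bZ}$. By Proposition~\ref{p:glue}, the compact set of pairs
$(\omega,w)$ that satisfy~\eqref{e:glue} projects onto $\Omega$. A continuous
surjection between compact metric spaces has a Borel right inverse
\cite[Section I.4]{Par:67}, so we can choose a solution $w(\omega)$ that is a
Borel function of $\omega$.

Choose $\varepsilon>0$ with $s+2\varepsilon<h(\mu)$, and let $C$ and $\cB_T$ be
given by Lemma~\ref{l:part} for $s+2\varepsilon$ and $r=R+2$. Writing
$\cB_T(v)$ for the element that contains $v$, put
\[
  U_k=S_{T_k}(v_k),\qquad Y_k=-\log\mu\big(\cB_{T_k}(v_k)\big).
\]
Each of these is a sequence of independent nonnegative random variables. Since
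$\mu$ is invariant, $U_k$ has mean $\alpha T_k$. The mean of $Y_k$ is
$H_\mu(\cB_{T_k})\ge(s+2\varepsilon)T_k$. Both have variance $O(T_k^2)$,
because $U_k\le\kappa T_k$ and because Lemma~\ref{l:part}\,(2) gives
$\bP(Y_k>T_k\log C+x)\le e^{-x}$. As $\sum_{k\ge0}T_k^2/t_{k+1}^2<\infty$,
Kolmogorov's strong law of large numbers shows that almost surely
\begin{equation}\label{e:lln}
  \lim_{n\to\infty}\frac1{t_n}\sum_{0\le k<n}U_k=\alpha,\qquad
  \liminf_{n\to\infty}\frac1{t_n}\sum_{0\le k<n}Y_k\ge s+2\varepsilon.
\end{equation}
The same holds for the sums over $-n\le k<0$.

By~\eqref{e:glue} and Lemma~\ref{l:dist},
$S_{T_k}(g^{t_k}w(\omega))=U_k+o(T_k)$ as $|k|\to\infty$. Summing over $k$, we
find that almost surely $S_{t_n}(w(\omega))/t_n\to\alpha$ as $n\to\pm\infty$.
Since $u$ is bounded and $t_{n+1}/t_n\to1$, it follows that
$w(\omega)\in\cL(\alpha)$ almost surely.

By~\eqref{e:lln} there are $N$ and a Borel set $\Omega'$ of positive
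probability on which
\[
  \sum_{0\le k<n}Y_k\ge(s+\varepsilon)t_n\quad\text{and}\quad
  \sum_{-n\le k<0}Y_k\ge(s+\varepsilon)t_n\qquad\text{for all }n\ge N.
\]
Let $\nu$ be the image of $\bP|_{\Omega'}$ under $\omega\mapsto w(\omega)$. Fix
$v$, and suppose that $t_n\le t<t_{n+1}$ with $n\ge N$. If
$d_{[0,t]}(v,w(\omega))\le2$, then
\[
  d_{T_k}(g^{t_k}v,v_k)\le R+2\qquad\text{for }0\le k<n.
\]
By Lemma~\ref{l:part}\,(3), this confines $\omega$ to at most $C^n$ cylinders
of the form $\{v_k\in B_k\text{ for }0\le k<n\}$ with $B_k\in\cB_{T_k}$. On
such a cylinder $\exp(-\sum_{0\le k<n}Y_k)$ is constant and equal to the
probability of the cylinder. So each one that meets $\Omega'$ has probability
at most $e^{-(s+\varepsilon)t_n}$, and
\[
  \nu\{w\colon d_{[0,t]}(v,w)\le2\}\le C^ne^{-(s+\varepsilon)t_n}.
\]
The right hand side is at most $e^{-st}$ for large $t$, because
$n=O(\sqrt t\,)$ and $t_n/t\to1$. For the interval $[-t,t]$, the same count
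over $-n\le k<n$ gives the square of this bound.
\end{proof}

\subsection{Entropy and dimension}

Let $\ell$ be the smaller of $1$ and the injectivity radius of $M$.

\begin{proof}[Proof of Theorem~\ref{t:measure}]
Fix $s<h(\mu)$ and $\beta>\alpha$, and let $\nu$ be the measure from
Proposition~\ref{p:nu}.

If $\rho$ is small enough and $w\in B_n(v,\rho)$, then $\gamma_v$ and
$\gamma_w$ stay within distance $\ell/2$ in $M$ during $[0,n]$. They then have
lifts that do the same, so $d_{[0,n]}(v,w)\le2$. Hence
$\nu(B_n(v,\rho))\le e^{-sn}$ for large $n$, and (E) gives
$h(\cL(\alpha))\ge s$.

For the dimension we spread $\nu$ in the flow direction. The measure
\[
  \overline\nu=\int_0^\ell g^\tau_*\nu\,d\tau
\]
is nonzero and concentrated on $\cL(\alpha)$. Let $v\in\cL(\alpha)$ and
$r=e^{-\beta t}$ with $t$ large. If $g^\tau w\in B(v,r)$ for some
$\tau\in[0,\ell]$, then Lemma~\ref{l:ball} gives
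\[
  d_{[-t,t]}(v,w)\le d_{[-t,t]}(v,g^\tau w)+\tau\le2.
\]
For a given $w$, any two such values of $\tau$ differ by at most $2r$, because
$\gamma_w$ is minimizing on $[0,\ell]$ and the projection $T^1M\to M$ does not
increase distances. By Fubini's theorem and Proposition~\ref{p:nu},
\[
  \overline\nu(B(v,r))\le2r\,e^{-2st}=2\,r^{1+2s/\beta}.
\]
Now (D) gives $\dim_{\rm H}\cL(\alpha)\ge1+2s/\beta$. It remains to let
$s\to h(\mu)$ and $\beta\to\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $\alpha>\underline\chi\ge0$, so Theorem~\ref{t:measure} applies to
every $\mu\in\cM$ with $\chi(\mu)=\alpha$. Take the supremum over these
measures and use Lemma~\ref{l:conj}.
\end{proof}

\end{document}
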